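# A short proof of convergence to Gaussian equilibrium for the wave equation with mixing data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Dudnikova, Komech, Ratanov and Suhov on convergence to a Gaussian equilibrium measure for the wave equation in odd dimensions. It rests on one moment inequality, the Riemann–Lebesgue lemma and one Duhamel formula, and it needs no mixing rate. The published statement omits an integrability condition that its proof uses, and we show that it is false without one. We determine exactly when its conclusions hold under the published hypotheses.

## 1. The theorem

### Setting

Let $n\ge3$ and consider
$$\ddot u=Au,\qquad A=\sum_{i,j}\partial_i\,a_{ij}(x)\,\partial_j-a_0(x),\qquad x\in\mathbb R^n,$$
with real coefficients and $a_{ij}=a_{ji}$. Conditions E1–E3 of [1] are the following.

**(E)** The functions $a_{ij}-\delta_{ij}$ and $a_0\ge0$ belong to $C_0^\infty$. The matrix $(a_{ij})$ is uniformly positive definite. Every trajectory of the Hamiltonian $\frac12\sum a_{ij}(x)k_ik_j$ with $k\ne0$ goes to infinity.

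For $Y=(u,v)$ put $e(Y)=|u|^2+|\nabla u|^2+|v|^2$ and
$$\|Y\|_{B_R}^2=\int_{|x|<R}e(Y)\,dx,\qquad \|Y\|_{\mathcal H_\delta}^2=\int e^{-2\delta|x|}e(Y)\,dx .$$
These define $\mathcal H=H^1_{\rm loc}\oplus L^2_{\rm loc}$ and the Hilbert spaces $\mathcal H_\delta$, $\delta>0$. Let $\mathcal H^{-\varepsilon}=H^{1-\varepsilon}_{\rm loc}\oplus H^{-\varepsilon}_{\rm loc}$ and $\mathcal D=C_0^\infty\oplus C_0^\infty$. The $L^2$ pairing $\langle\cdot,\cdot\rangle$ embeds $\mathcal D$ in the dual $\mathcal H_\delta'$. The image is dense because $\mathcal D$ separates the points of $\mathcal H_\delta$.

Let $U(t)$ and $U_0(t)$ be the solution groups on $\mathcal H$ for $A$ and $\Delta$. By Green's formula the transpose of $U(t)$ is $U'(t)\Psi=(\dot\psi(t),\psi(t))$, where $\psi$ is the solution with data $(\Psi^1,\Psi^0)$. The same holds for $U_0$. Both transposed groups preserve $\mathcal D$.

Let $Y_0$ be a random element of $\mathcal H$, and let $\mu_t$ be the law of $U(t)Y_0$. For open $O\subset\mathbb R^n$, let $\sigma(O)$ be generated by the variables $\langle Y_0,\Psi\rangle$ with $\Psi\in\mathcal D$ supported in $O$. Let $\varphi(r)$ be the supremum of $|P(G\mid G')-P(G)|$ over $G\in\sigma(O)$, $G'\in\sigma(O')$ with $P(G')>0$, and all open $O,O'$ at distance at least $r$. The hypotheses of [1] are, for almost all $x,y$:

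- **(S0)** $EY_0(x)=0$.
- **(S1)** $E\,Y_0^i(x)Y_0^j(y)=q^{ij}(x-y)$ for $i,j=0,1$.
- **(S2)** $E\,e(Y_0)(x)=e_0<\infty$.
- **(S3)** $\int_0^\infty r^{n-2}\varphi(r)^{1/2}\,dr<\infty$.

With $\mathcal E$ the fundamental solution of $\Delta$, set
$$Q_\infty(\Psi)=\langle q_\infty*\Psi,\Psi\rangle,\qquad
q_\infty=\frac12\begin{pmatrix}q^{00}-\mathcal E*q^{11}&q^{01}-q^{10}\\ q^{10}-q^{01}&q^{11}-\Delta q^{00}\end{pmatrix}.$$
We use $\hat f(k)=\int e^{ik\cdot x}f(x)\,dx$ and define $\mathcal E*q^{11}$ as the inverse transform of $-|k|^{-2}\hat q^{11}$, which is integrable by §3. Under (S3) the usual convolution converges absolutely and gives the same function. To see this, write $-\mathcal E$ as the time integral of the heat kernel and apply Fubini's theorem.

### What was known

Theorem A of Dudnikova, Komech, Ratanov and Suhov [1] asserts that, for odd $n\ge3$, conditions (E) and (S0)–(S3) imply:

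- **(i)** $\mu_t\to\mu_\infty$ weakly in $\mathcal H^{-\varepsilon}$ as $t\to\infty$, for every $\varepsilon>0$.
- **(ii)** $\mu_\infty$ is a Gaussian measure on $\mathcal H$, invariant under $U(t)$.
- **(iii)** Its characteristic functional is $\hat\mu_\infty(\Psi)=\exp(-\frac12Q_\infty(W\Psi))$. For small $\delta>0$, the wave operator $W=\lim_{t\to\infty}U_0'(-t)U'(t)$ is continuous from $\mathcal D$ to $\mathcal H'_\delta$, and $Q_\infty$ is continuous on $\mathcal H_\delta'$.

The proof in [1] shortens earlier arguments for translation-invariant $\mu_0$, and it is the simplest one I know. Related work adapts its scheme or quotes its result [2–5].

That proof treats bounded data and reduces to this case by truncation [1, §7]. The reduction tacitly uses uniform integrability:

**(U)** $\quad\tau(\Lambda):=\operatorname{ess\,sup}_x E\big(|Y_0(x)|^2;\ |Y_0(x)|>\Lambda\big)\to0$ as $\Lambda\to\infty$.

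This is automatic if $\mu_0$ is translation invariant, or if $E|Y_0(x)|^p$ is bounded for some $p>2$. But (S1) constrains only the covariances, and **Theorem A as printed is false** (§7). Some additional condition is therefore unavoidable.

### The result

The exact condition is of Lindeberg type. For $\Psi\in\mathcal D$ put $\Phi_t=U_0'(t)\Psi$. Cut $\mathbb R^n$ by hyperplanes $x_1=\text{const}$ into $K$ consecutive open slabs $S_1,\dots,S_K$, depending on $t$, each carrying $1/K$ of $\int|\Phi_t|^2$. Put
$$X_j=\langle Y_0,1_{S_j}\Phi_t\rangle,\qquad X=\sum_{j=1}^KX_j=\langle U_0(t)Y_0,\Psi\rangle,\qquad \ell(x)=\min(x^2,|x|^3).$$

**(L)** For every $\Psi\in\mathcal D$, $\ \displaystyle\lim_{K\to\infty}\limsup_{t\to\infty}\sum_{j=1}^KE\,\ell(X_j)=0$.

> **Theorem.** Let $n\ge3$ be odd. Assume (E), (S0)–(S2) and $\varphi(r)\to0$.
>
> (a) If (U) holds, then (i)–(iii) hold.
>
> (b) In general, (i)–(iii) hold if and only if (L) holds.
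>
> For $A=\Delta$ this is true in every dimension $n\ge3$, with $W=I$ and $\mu_\infty$ translation invariant.

Thus the theorem covers every case of Theorem A in which (i)–(iii) are true, and it drops the rate in (S3). Sections 2–5 contain the whole proof of (U) ⇒ (L) ⇒ (i)–(iii). Sections 6 and 7 concern sharpness only.

### What is new

The removal of the rate, the criterion (b) and the counterexample are new, as is the following simplification.

| Step | In [1] | Here |
|---|---|---|
| Moment bounds | Stationary phase, Huygens' principle, a case analysis of four-point functions, integrals over products of two and four spheres | One inequality with no wave geometry in it |
| Central limit theorem | About $\ln t$ blocks, with widths tuned to the mixing rate | A fixed number of slabs and the Riemann–Lebesgue lemma |
| Variable coefficients | Dual scattering theory in negative Sobolev spaces, decay of time derivatives, elliptic estimates | One Duhamel formula in the energy space |

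The random-sign argument of §2 is due to Bradley [6] for second moments and to Bryc and Smoleński [7] for higher moments. It applies because $\varphi$ is defined in [1] with arbitrary open sets. I do not treat the other mixing coefficients of [1, §2.5] and [5]. Rate-free central limit theorems under such interlaced mixing appear in [6, 8, 9], and none is invoked here.

Blocking is Bernstein's idea, §6 uses Feller's converse argument, and the cutoff in §5 is a standard device of exterior scattering. Duality, the Fourier formula for covariances and the final compactness step follow [1].

### Quoted results

Beyond textbook analysis we need two classical results, both also used in [1].

**Ibragimov's inequality** [10, §17.2]. Let $\xi,\eta$ be real variables, measurable for $\sigma(O),\sigma(O')$, where $O,O'$ are at distance at least $r$. For $1<p<\infty$ and $1/p+1/p'=1$,
$$|\operatorname{Cov}(\xi,\eta)|\le2\varphi(r)^{1/p}\|\xi\|_p\|\eta\|_{p'}.\tag{1}$$
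Here and below $\|\cdot\|_p$ is the norm of $L^p(P)$.

**Vainberg's local energy decay** [11, Ch. X]. Assume (E), with $n\ge3$ odd. There is $\alpha>0$ such that, for every $R$ and every $Y\in\mathcal H$ supported in $B_R$,
$$\|U(t)Y\|_{B_R}\le C_Re^{-\alpha t}\|Y\|_{B_R},\qquad t\ge0.\tag{2}$$

Theorem X.4 of [11] gives this bound after subtracting finitely many resonance terms $t^le^{-i\omega t}P_{\omega l}Y$, with frequencies independent of $R$. We recall why the terms with $\operatorname{Im}\omega\ge0$ vanish. Energy conservation and Hardy's inequality exclude growing terms. For real $\omega$, the coefficient $P_{\omega0}Y$ is the time average of $e^{i\omega t}U(t)Y$. By the mean ergodic theorem it is a finite-energy pair $(u,-i\omega u)$ with $Au=-\omega^2u$. If $\omega=0$, positivity of $-A$ gives $u=0$. Otherwise $u\in L^2$, and $u=0$ by Rellich's uniqueness theorem and unique continuation.

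From now on we assume (S0)–(S2) and $\varphi(r)\to0$.

## 2. A moment inequality

**Lemma 1.** Let $F:\mathbb R^2\to\mathbb R^2$ be Lipschitz and $Z(x)=F(Y_0(x))-EF(Y_0(x))$. Let $p\in\{2,4\}$, and suppose $\|Z(x)\|_p\le M$ for almost all $x$. Then for compactly supported $\Phi\in L^2(\mathbb R^n;\mathbb R^2)$,
$$\|\langle Z,\Phi\rangle\|_p\le CM\|\Phi\|_{L^2},$$
where $C$ depends only on $n$ and $\varphi$.

*Proof.* Let $I_m=m+(0,1)^n$ and $\xi_m=\langle Z,1_{I_m}\Phi\rangle$ for $m\in\mathbb Z^n$. The variable $\xi_m$ is centered, and $\|\xi_m\|_p\le M\|\Phi\|_{L^2(I_m)}$. It is $\sigma(I_m)$-measurable, being a continuous function of $Y_0|_{I_m}\in L^2(I_m)$.

Choose an integer $N\ge2$ with $2\varphi(N-1)^{1/4}\le\frac12$. It suffices to bound $\sum\xi_m$ over each of the $N^n$ cosets of $N\mathbb Z^n$. Given signs $\epsilon_m=\pm1$ on a coset, let $V$ and $V'$ be the sums of the $\xi_m$ with $\epsilon_m=1$ and $\epsilon_m=-1$. They depend on sets at distance at least $N-1$. By Hölder's inequality and (1),
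$$\|V\|_p^p=E\,V^{p-1}(V-V')+E\,V^{p-1}V'\le\|V\|_p^{p-1}\Big(\|V-V'\|_p+\tfrac12\|V'\|_p\Big).$$
So $\|V\|_p\le\|V-V'\|_p+\frac12\|V'\|_p$. Adding the symmetric inequality gives
$$\Big\|\sum\xi_m\Big\|_p\le\|V\|_p+\|V'\|_p\le4\Big\|\sum\epsilon_m\xi_m\Big\|_p .$$
Raise this to the power $p$ and average over all signs. Expanding the power shows that the average of $(\sum\epsilon_m\xi_m)^p$ is at most $3(\sum\xi_m^2)^{p/2}$. By Minkowski's inequality in $L^{p/2}$,
$$E\Big(\sum\xi_m\Big)^p\le3\cdot4^p\Big(\sum\|\xi_m\|_p^2\Big)^{p/2}\le3\cdot4^pM^p\|\Phi\|_{L^2}^p.\qquad\square$$

Take $Z=Y_0$ and $p=2$. The lemma says that convolution with $q$ is a bounded nonnegative operator on $L^2$. Hence $\hat q$ is a **bounded** nonnegative Hermitian matrix function, and
$$E\langle Y_0,\Phi\rangle^2=(2\pi)^{-n}\int\hat\Phi^*\hat q\,\hat\Phi\,dk.\tag{3}$$

## 3. Free waves

We use the Riemann–Lebesgue lemma in the following form. If a real function $\theta$ is smooth with $\nabla\theta\ne0$ on an open set of full measure, then $\int e^{it\theta}f\,dk\to0$ for every $f\in L^1$. This follows by integration by parts for test functions in that set, and then by density.

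**Lemma 2.** Let $\Psi\in\mathcal D$ and $\Phi_t=U_0'(t)\Psi$.

(a) $\|\Phi_t\|_{L^2}$ is bounded, and $m_t:=\sup_{x_1}\int|\Phi_t(x_1,x')|^2dx'\to0$ as $t\to\infty$.

(b) $E\langle Y_0,\Phi_t\rangle^2\to Q_\infty(\Psi)$ as $t\to\infty$.

(c) $\sup_{t\in\mathbb R}E\|U_0(t)Y_0\|^2_{\mathcal H_\delta}<\infty$ for every $\delta>0$.

*Proof.* The symbol of $U_0(t)$ is
$$G_t=\cos(t|k|)\,I+\sin(t|k|)\,J,\qquad J=\begin{pmatrix}0&|k|^{-1}\\-|k|&0\end{pmatrix}.$$
Therefore
$$\hat\Phi_t=G_t^T\hat\Psi=e^{it|k|}b_++e^{-it|k|}b_-,\qquad b_\pm=\tfrac12(I\mp iJ^T)\hat\Psi.\tag{4}$$
The functions $b_\pm$ decay rapidly at infinity, and they belong to $L^2$ because $n\ge3$.

(a) Boundedness follows from (4). For the limit it suffices to treat one term, $\hat g_t=e^{\pm it|k|}b$ with $b=b_\pm$. The function $w_t(x_1)=\int|g_t|^2dx'$ has Fourier transform
$$\hat w_t(s)=(2\pi)^{-n}\int e^{\pm it(|k+se_1|-|k|)}\,b(k+se_1)\cdot\overline{b(k)}\,dk,$$
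where $e_1=(1,0,\dots,0)$. For $s\ne0$ the phase has nonzero gradient off the $k_1$-axis, so $\hat w_t(s)\to0$. Also $|\hat w_t(s)|\le2\|b\|_{L^2}\|b\|_{L^2(|k|\ge|s|/2)}$, which is integrable in $s$. By dominated convergence, $\|w_t\|_{L^\infty}\le\|\hat w_t\|_{L^1}\to0$.

(b) Insert (4) in (3). The cross terms are integrals of $e^{\pm2it|k|}$ against $L^1$ functions, so they tend to zero. The remaining integrand is
$$\sum_\pm b_\pm^*\hat q\,b_\pm=\tfrac12\hat\Psi^*(\hat q+J\hat qJ^T)\hat\Psi=\hat\Psi^*\hat q_\infty\hat\Psi .$$

(c) Put $\hat q_t=G_t\hat qG_t^T\ge0$, and let $\eta_\epsilon\ge0$ be a standard mollifier. By (3), for every $x$,
$$E\,e\big(\eta_\epsilon*U_0(t)Y_0\big)(x)=(2\pi)^{-n}\int|\hat\eta_\epsilon|^2\big[(1+|k|^2)\hat q_t^{00}+\hat q_t^{11}\big]dk.\tag{5}$$
Each Fourier mode conserves energy, so $\kappa(k)=|k|^2\hat q_t^{00}+\hat q_t^{11}$ does not depend on $t$. At $t=0$ the left side of (5) is at most $e_0$ by Jensen's inequality, so $\kappa\in L^1$ by Fatou's lemma. Also $\kappa$ is bounded near $0$.

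The bracket in (5) is thus at most $(1+|k|^{-2})\kappa\in L^1$, and (5) is bounded uniformly in $t,x,\epsilon$. Integrate against $e^{-2\delta|x|}$ and let $\epsilon\to0$, using Fatou's lemma again. $\square$

## 4. The central limit theorem

**Lemma 3.** Condition (U) implies (L), and (L) implies
$$E\,e^{i\langle U_0(t)Y_0,\Psi\rangle}\to e^{-Q_\infty(\Psi)/2}\qquad(t\to\infty,\ \Psi\in\mathcal D).\tag{6}$$

*Proof.* Fix $\Psi$. Constants $C$ do not depend on $t,K,r,\Lambda$. By Lemmas 1 and 2(a), $\|1_{S_j}\Phi_t\|^2_{L^2}\le C/K$ and $EX_j^2\le C/K$.

*(U) implies (L).* Let $F$ be the nearest-point projection onto the disc $|y|\le\Lambda$. Write $Y_0=Z+Z'$, where $Z$ and $Z'$ are the centered fields built from $F$ and $\mathrm{id}-F$. Then $|Z|\le2\Lambda$ and $E|Z'(x)|^2\le\tau(\Lambda)$. Apply Lemma 1 to $Z$ with $p=4$ and to $Z'$ with $p=2$. Since $\ell(a+b)\le8|a|^3+4b^2$, we get
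$$\sum_jE\,\ell(X_j)\le C\Lambda^3K^{-1/2}+C\tau(\Lambda).$$
Let $K\to\infty$ and then $\Lambda\to\infty$.

*(L) implies (6).* Fix $K$ and $r$. From each slab but the last, remove the points within distance $r$ of its right face. Define $X_j'$ like $X_j$, using the reduced slabs, which may be empty. Lemma 1 gives $\|X_j-X_j'\|_2\le C\sqrt{rm_t}$.

The reduced slabs are at mutual distance at least $r$. Apply (1) to the pairs $X_j',X_l'$, and to the real and imaginary parts of $e^{iX_j'}$ and $e^{i\sum_{l>j}X_l'}$. This yields
$$\Big|Ee^{iX}-\prod_jEe^{iX_j}\Big|+\Big|EX^2-\sum_jEX_j^2\Big|\le CK^2\Big(\sqrt{rm_t}+\sqrt{\varphi(r)}\Big).\tag{7}$$
Since $m_t\to0$ and $r$ is arbitrary, the left side tends to zero as $t\to\infty$.

Put $z_j=Ee^{iX_j}-1$. Then $|1+z_j|\le1$, $\operatorname{Re}z_j\le0$ and $|z_j|\le\frac12EX_j^2\le C/K$. Hence
$$\Big|\prod_j(1+z_j)-e^{\sum_j z_j}\Big|\le\sum_j|z_j|^2\le C/K.$$
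Let $h(x)=e^{ix}-1-ix+x^2/2$ and $H=\sum_jEh(X_j)$, so that $\sum_j z_j=-\frac12\sum_j EX_j^2+H$. Taylor's formula gives $|h|\le\ell$, so $|H|\le\sum_jE\ell(X_j)\le C$. With (7) and Lemma 2(b) we obtain, without yet using (L),
$$\limsup_{t\to\infty}\Big|Ee^{iX}-e^{-Q_\infty(\Psi)/2+H}\Big|\le C/K.\tag{8}$$
Under (L), $\limsup_t|H|\to0$ as $K\to\infty$. This proves (6). $\square$

By Lemma 2(c), $\|\langle U_0(t)Y_0,\Psi\rangle\|_2\le C_\delta\|\Psi\|_{\mathcal H_\delta'}$ uniformly in $t$. So $Q_\infty$ extends continuously to $\mathcal H'_\delta$, and the left side of (6) is Lipschitz in $\Psi\in\mathcal H'_\delta$, uniformly in $t$. By density, **(L) implies (6) for all $\Psi\in\mathcal H_\delta'$.**

## 5. Variable coefficients and the end of the proof

**Lemma 4.** For $0<\delta<\alpha$ there is a continuous linear map $\Theta:\mathcal H_\delta\to\mathcal H$ such that, for every $R$,
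$$E\|U(t)Y_0-\Theta U_0(t)Y_0\|_{B_R}^2\le C_Re^{-2\alpha t},\qquad t\ge0.\tag{9}$$
Its transpose is the wave operator $W$, which is therefore continuous from $\mathcal D$ to $\mathcal H_\delta'$.

For $A=\Delta$ one takes $\Theta=I$, so neither (2) nor the parity of $n$ is needed.

*Proof.* Choose $R_0$ and $\chi\in C_0^\infty(B_{R_0})$ with $\chi=1$ near the supports of $a_{ij}-\delta_{ij}$ and $a_0$. Put
$$\Gamma(u,v)=\big(0,\,-2\nabla\chi\cdot\nabla u-(\Delta\chi)u\big).$$
Both $\chi Y$ and $\Gamma Y$ are supported in $B_{R_0}$ and have norm at most $C\|Y\|_{B_{R_0}}$. No derivative is lost.

Let $u$ and $u^0$ be the perturbed and free solutions with the same data $Y$. Since $A=\Delta$ on the support of $1-\chi$, the function $w=u-(1-\chi)u^0$ solves
$$\ddot w-Aw=-2\nabla\chi\cdot\nabla u^0-(\Delta\chi)u^0$$
with data $\chi Y$. Duhamel's formula gives
$$U(t)Y=(1-\chi)U_0(t)Y+U(t)\chi Y+\int_0^tU(s)\,\Gamma\,U_0(t-s)Y\,ds.\tag{10}$$
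Define
$$\Theta Y=(1-\chi)Y+\int_0^\infty U(s)\,\Gamma\,U_0(-s)Y\,ds .$$
The local energy inequality for free waves gives
$$\|U_0(-s)Y\|_{B_{R_0}}\le C(1+s)\|Y\|_{B_{R_0+s}}\le C(1+s)e^{\delta s}\|Y\|_{\mathcal H_\delta}.\tag{11}$$
By (2) and (11), the integral converges and $\Theta:\mathcal H_\delta\to\mathcal H$ is continuous. If $U_0(t)Y\in\mathcal H_\delta$, subtract $\Theta U_0(t)Y$ from (10) and use (2):
$$\|U(t)Y-\Theta U_0(t)Y\|_{B_R}\le C_R\Big(e^{-\alpha t}\|Y\|_{B_{R_0}}+\int_t^\infty e^{-\alpha s}\|U_0(t-s)Y\|_{B_{R_0}}ds\Big).$$
For $Y=Y_0$, Minkowski's inequality and Lemma 2(c) give (9). For $Y=U_0(-t)\tilde Y$ with $\tilde Y\in\mathcal H_\delta$, estimate (11) gives
$$\|U(t)U_0(-t)\tilde Y-\Theta\tilde Y\|_{B_R}\le C_R(1+t)e^{-(\alpha-\delta)t}\|\tilde Y\|_{\mathcal H_\delta}.$$
Hence $U_0'(-t)U'(t)\Psi\to\Theta'\Psi$ in $\mathcal H'_\delta$ for each $\Psi\in\mathcal D$. That is, $W=\Theta'$. $\square$

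**Proof that (L) implies (i)–(iii).** By (9), and by (6) applied to $W\Psi\in\mathcal H_\delta'$,
$$\hat\mu_t(\Psi)=E\,e^{i\langle U_0(t)Y_0,W\Psi\rangle}+o(1)\longrightarrow e^{-Q_\infty(W\Psi)/2},\qquad\Psi\in\mathcal D.\tag{12}$$

By (9) and Lemma 2(c), there are constants $c_R>0$ with $E\|U(t)Y_0\|_{B_R}^2\le c_R$ for all $t\ge0$. The sets
$$\mathcal K_M=\Big\{Y\in\mathcal H:\ \sum_{R=1}^\infty2^{-R}c_R^{-1}\|Y\|_{B_R}^2\le M\Big\}$$
are compact in $\mathcal H^{-\varepsilon}$, by Rellich's embedding theorem and weak lower semicontinuity of the seminorms. Markov's inequality gives $\mu_t(\mathcal K_M)\ge1-1/M$. By Prokhorov's theorem the family $\{\mu_t\}_{t\ge0}$ is relatively compact, and its limit points are carried by $\bigcup_M\mathcal K_M\subset\mathcal H$.

The functionals $\langle\cdot,\Psi\rangle$ are continuous on $\mathcal H^{-\varepsilon}$ and generate the Borel σ-algebras of both $\mathcal H^{-\varepsilon}$ and $\mathcal H$. So all limit points as $t\to\infty$ coincide with one measure $\mu_\infty$ on $\mathcal H$, which has the Gaussian characteristic functional (12). It is invariant because
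$$\hat\mu_\infty(U'(s)\Psi)=\lim_{t\to\infty}\hat\mu_{t+s}(\Psi)=\hat\mu_\infty(\Psi).$$
For $A=\Delta$ it is translation invariant, since $Q_\infty$ is. $\square$

This proves part (a) of the Theorem and the sufficiency in part (b).

## 6. Condition (L) is necessary

Assume (i)–(iii) and fix $\Psi\in\mathcal D$. We first check (6), which is immediate if $A=\Delta$.

In general $n$ is odd. By Huygens' principle there is $T$ such that $\Phi_t$ vanishes on $B_{R_0}$ for $t\ge T$. For these $t$ the free wave also solves the perturbed equation, so $\Phi_t=U'(t)\tilde\Psi$ with $\tilde\Psi=U'(-T)\Phi_T\in\mathcal D$. Thus $W\tilde\Psi=\Psi$ and $X=\langle U(t)Y_0,\tilde\Psi\rangle$. Now (i) and (iii) give (6).

Comparing (6) with (8) gives $\limsup_t\operatorname{Re}H\le\limsup_t|e^H-1|\le C/K$. Moreover
$$\operatorname{Re}h(x)=\cos x-1+x^2/2\ge c\min(x^2,x^4)$$
with $c>0$, so $\ell(x)^2\le Cx^2\operatorname{Re}h(x)$. By the Cauchy–Schwarz inequality,
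$$\sum_jE\,\ell(X_j)\le C\Big(\sum_jEX_j^2\Big)^{1/2}(\operatorname{Re}H)^{1/2}.$$
The upper limit in $t$ is at most $CK^{-1/2}$. This proves (L) and completes the proof of the Theorem. $\square$

## 7. Conditions (S0)–(S3) alone do not suffice

**Proposition.** Let $n\ge3$ be odd and $A=\Delta$. There is an initial measure satisfying (S0)–(S3) for which no limit point of $\mu_t$ as $t\to\infty$ is Gaussian.

*Proof.* Let $\{y_i\}$ be a Poisson process of intensity $\lambda(y)=(1+|y|)^{1-n}$, with independent fair signs $\epsilon_i$. Fix a real, even, nonzero $g\in C_0^\infty(B_1)$, and set
$$Y_0=(0,v_0),\qquad v_0(x)=\sum_i\epsilon_i\,\lambda(y_i)^{-1/2}g(x-y_i).$$
The sum is locally finite and centered, and $E\,v_0(x)v_0(y)=(g*g)(x-y)$. Also $\varphi(r)=0$ for $r>2$. So (S0)–(S3) hold.

For $\Psi=(0,g)$ we have
$$X=\langle U_0(t)Y_0,\Psi\rangle=\sum_i\epsilon_i\,\lambda(y_i)^{-1/2}f_t(y_i),$$
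where $f_t$ is the free wave with data $(g*g,0)$. It is supported in the shell $\big||y|-t\big|\le2$ and obeys the standard bound $|f_t|\le Ct^{-(n-1)/2}$.

The integral of $\lambda$ over this shell is bounded in $t$. So the shell contains no Poisson point with probability at least some $c>0$, and $P(X=0)\ge c$. On the other hand, the moment formulas for Poisson sums give, for $t\ge1$,
$$EX^2=\|f_t\|_{L^2}^2\to\tfrac12\|g*g\|_{L^2}^2>0,\qquad EX^4=3\|f_t\|_{L^2}^4+\int\lambda^{-1}f_t^4\,dy\le C.$$
Hence every limit law of $X$ has positive variance and an atom at $0$. Such a law is not Gaussian. $\square$
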